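\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}

\title{One-Sphere and One-Component Criteria for the Decay of\\ Leray Solutions to the Stationary Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Leray solution $u$ of the stationary Navier--Stokes equations in a three-dimensional exterior domain, with zero velocity at infinity and a force of bounded support. Galdi proved that $u=O(|x|^{-1})$ if $u$ obeys the energy inequality and its scaled $L^s$-norm on one sphere is small, with $s>4$. We extend this to all $s\ge2$, with an absolute constant. We also show that the energy inequality is superfluous if the smallness holds on an unbounded sequence of spheres. We then give a criterion that needs neither smallness nor the energy inequality: $u=O(|x|^{-1})$ if and only if, for some $s>1$, the scaled $L^s$-norm of the \emph{radial component alone} has bounded dyadic averages. The accompanying estimate is false for $s=1$. The proof rests on a Liouville theorem for Euler flows tangent to concentric spheres.
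\end{abstract}

\section{Introduction}

It is not known how fast a steady viscous flow around a body must come to rest at infinity. Let $\Omega\subset\R^3$ be an exterior domain, and consider the problem
\begin{equation}\label{NS}
\begin{gathered}
\Delta u=\nabla p+u\cdot\nabla u+F,\qquad \Div u=0\quad\text{in }\Omega,\\
u=u_*\ \text{ at }\partial\Omega,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{gathered}
\end{equation}
where $F$ has bounded support. The solutions constructed by Leray \cite{Leray} satisfy $u\in L^6(\Omega)$ and $\nabla u\in L^2(\Omega)$, and any solution with these two properties is called a Leray solution. Such a solution tends to zero with all its derivatives \cite[Theorem X.5.1]{Gab}. The expected rate, with the pressure normalized to vanish at infinity, is
\begin{equation}\label{decay}
D^\alpha u(x)=O(|x|^{-1-|\alpha|}),\qquad D^\alpha p(x)=O(|x|^{-2-|\alpha|}),\qquad |\alpha|\ge0 .
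\end{equation}

For small data and solutions obeying the energy inequality, the rate $|x|^{-1}$ was obtained by Galdi \cite{Ga93}. Korolev and \v Sver\'ak \cite{KS} identified the leading term of small solutions as a Landau solution, so the rate cannot be improved. Slower rates are known for large axisymmetric solutions; see \cite{CPZ,WY} and the references there. For large data without symmetry, the best result we know is the recent criterion of Galdi \cite[Theorem 4.1]{Ga25}. Write $x=r\omega$, with $\omega$ on the unit sphere $S^2$. The criterion says that \eqref{decay} holds if $u$ obeys the generalized energy inequality and
\begin{equation}\label{galdi}
R\,\|u(R,\cdot)\|_{L^s(S^2)}\le C_0(s)\qquad\text{for some } s>4
\end{equation}
on one sphere $|x|=R$ enclosing the body and the support of $F$. Here $C_0(s)$ is a small constant.

We improve this criterion in two ways. The first concerns the exponent and the energy inequality. We show in Theorem \ref{th:sphere} that \eqref{galdi} may be replaced by
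\begin{equation}\label{L2}
\int_{|x|=R}|u|^2\,dS\le\varepsilon ,
\end{equation}
with $\varepsilon>0$ an absolute constant. Thus every $s\ge2$ is allowed in \eqref{galdi}, and $C_0$ does not depend on $s$. If \eqref{L2} holds along a sequence $R_k\to\infty$, the energy inequality need not be assumed.

A smallness condition cannot characterize \eqref{decay}, since large Landau solutions violate it on every sphere. Our second and principal result, Theorem \ref{th:radial}, does characterize it. Let $u_r=u\cdot x/|x|$ and fix any $s>1$. We prove that an \emph{arbitrary} Leray solution satisfies \eqref{decay} if and only if
\begin{equation}\label{radial}
M_s:=\limsup_{R\to\infty}\int_{R/2}^{R}\|u_r(r,\cdot)\|_{L^s(S^2)}\,dr<\infty .
\end{equation}
Condition \eqref{radial} involves all large scales. In exchange, it requires no smallness, no energy inequality, and no information on the two tangential components. In particular,
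\[
x\cdot u(x)=O(1)\quad\Longrightarrow\quad |x|\,|u(x)|=O(1).
\]
We also bound $\limsup|x||u(x)|$ in terms of $s$ and $M_s$ only. No such bound holds for $s=1$ (Remark \ref{rem:sharp}). Whether every Leray solution satisfies \eqref{decay} remains open.

For the first result we follow the plan of \cite{Ga25}: construct a small solution with the same trace as $u$ on the sphere, and identify it with $u$ by weak--strong uniqueness. A similar mechanism was used for $\varepsilon$-regularity in \cite{ABP}. We reach $s=2$ by working in the weak $L^3$ setting of Kozono and Yamazaki \cite{KY}. The link between $L^2$ boundary data and $L^3$ solutions is familiar from the theory of very weak solutions \cite{MP,GSS,Coscia}, and we claim no novelty for this existence step. To dispense with the energy inequality, we compare $u$ also with small solutions \emph{inside} large spheres.

The second result needs a different idea. The head pressure contributes to the energy flux across a sphere only through its product with $u_r$. Vergara-Hermosilla \cite{VH} used this fact to prove that $u\equiv0$ when $\Omega=\R^3$, $F=0$ and $u_r\in L^t$, $3/2<t\le3$; see \cite{LL} for Cartesian components. In an exterior domain that argument gives the energy equality, but not \eqref{decay}. We show that, if \eqref{radial} holds and \eqref{decay} fails, suitable rescalings of $u$ converge to a nonzero Euler flow $(v,q)$ with $v_r=0$. The key point is that every such flow obeys the monotonicity formula
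\begin{equation}\label{mono}
r\frac{d}{dr}\int_{S^2}|\nabla_S q(r,\omega)|^2\,d\omega=\int_{S^2}|v(r,\omega)|^4\,d\omega ,
\end{equation}
where $\nabla_S$ is the gradient on $S^2$. This is incompatible with a finite Dirichlet integral.

Passing to an Euler limit in an argument by contradiction goes back to Leray \cite{Leray}. It has recently been applied to the Liouville problem, together with renormalized Bernoulli laws, by Wu \cite{Wu} and Llerena \cite{Ll}. Shvydkoy \cite{Sh} classified the tangential Euler flows that are homogeneous and regular, whereas our limit is only of class $W^{1,2}_{\rm loc}$ and need not be homogeneous. To handle this low regularity we borrow two tools from the plane theory, namely Bernoulli's law and the Jacobian structure of the pressure equation; see \cite{KPR,GLXX}.

The paper is arranged as follows. Section 2 constructs the comparison solutions. Section 3 proves \eqref{mono} and the Liouville theorems for tangential flows. Section 4 contains the two decay criteria. An estimate of the pressure on spheres, needed for both, is proved in the Appendix.

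\section{Existence of solutions with small boundary data on a sphere}

We first fix the notation. $B_r(x)$ is the open ball of radius $r$ centered at $x$, and
\[
B_r=B_r(0),\qquad B^r=\{|x|>r\},\qquad B_{a,b}=\{a<|x|<b\}.
\]
We write $f(r,\omega)=f(r\omega)$, and $\overline f(r)$ for the mean of $f(r,\cdot)$ over $S^2$. The norms of $L^t(\cO)$ and $W^{k,t}(\cO)$ are $\|\cdot\|_{t,\cO}$ and $\|\cdot\|_{k,t,\cO}$. Lorentz spaces are denoted by $L^{t,\tau}$, and $\|\cdot\|_{*,\cO}$ is the norm of $L^{3,\infty}(\cO)$. The domain is omitted when it is clear. Constants $c$ may change from line to line.

Let $X(\cO)=\{w\in L^6(\cO):\nabla w\in L^2(\cO)\}$, with norm $\|w\|_X=\|w\|_6+\|\nabla w\|_2$. For $w\in X(B^r)$ we have the standard inequalities
\begin{gather}
\|w\|_{6,B^r}+\||x|^{-1}w\|_{2,B^r}+r^{1/2}\|w(r,\cdot)\|_{2,S^2}\le c\|\nabla w\|_{2,B^r},\label{hardy}\\
\||v||w|\|_{2,B^r}\le\gamma\|v\|_{*,B^r}\|\nabla w\|_{2,B^r}.\label{lor}
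\end{gather}
The constants $c$ and $\gamma$ are independent of $r$, by scaling. Inequality \eqref{lor} follows from the embedding $X\subset L^{6,2}$ and H\"older's inequality. It also holds on $B_1$, with $\|w\|_X$ in place of $\|\nabla w\|_2$.

For a field $g$ on $S^2$, we denote by $[g]$ its norm in $W^{-1/3,3}(S^2)$, the dual of the trace space $W^{1/3,3/2}(S^2)$ of $W^{1,3/2}$. This trace space embeds in $L^2(S^2)$. Hence
\begin{equation}\label{emb}
[g]\le c\|g\|_{2,S^2}\le c\sqrt{4\pi}\,\|g\|_{s,S^2}\qquad\text{for all }s\ge2 .
\end{equation}

The system
\begin{equation}\label{hom}
\Delta v=\nabla q+v\cdot\nabla v,\qquad\Div v=0
\end{equation}
is invariant under the scaling $v^R(x)=Rv(Rx)$, $q^R(x)=R^2q(Rx)$, and so is the norm $\|v\|_*$. We need the following form of the usual interior estimates.

\begin{lemma}\label{le:int}
Let $(v,q)$ be a smooth solution of \eqref{hom} in the closure of $B=B_\rho(x_0)$, and set
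\[
Q_\alpha(x)=\rho^{1+|\alpha|}|D^\alpha v(x)|+\rho^{3+|\alpha|}|D^\alpha\nabla q(x)| .
\]
\begin{itemize}
\item[\rm(i)] If $\rho^{1/2}\|v\|_{6,B}\le K$, then $Q_\alpha\le c(K,\alpha)\,\rho^{-1/2}\|v\|_{2,B}$ in $B_{\rho/2}(x_0)$.
\item[\rm(ii)] There is an absolute $\eta>0$ such that $\|v\|_{*,B}\le\eta$ implies $Q_\alpha(x_0)\le c(\alpha)\|v\|_{*,B}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $B=B_1$. For $0<a<b\le1$, $1<t<\infty$ and $k\ge0$, the interior estimates for the Stokes system (\cite[Section IV.4]{Gab}, \cite{ST}) give
\begin{equation}\label{intS}
\|v\|_{k+1,t,B_a}\le c\,\big(\|v\otimes v\|_{k,t,B_b}+\|v\|_{t,B_b}\big).
\end{equation}
We apply \eqref{intS} on shrinking balls, first with $(k,t)=(0,3)$ and then with $t=4$ and $k=0,1,\dots$. This bounds every derivative of $v$ on $B_{3/4}$ in terms of $K$. Therefore $\|v\otimes v\|_{k,2,B_b}\le c(K,k)\|v\|_{k,2,B_b}$ for $b\le3/4$. A second iteration of \eqref{intS}, now with $t=2$, yields $\|v\|_{k,2,B_{1/2}}\le c(K,k)\|v\|_{2,B_1}$ for all $k$. Part (i) follows by embedding and from \eqref{hom}.

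For (ii), let $L=\max(1-|y|)|v(y)|$ be attained at $y_0$, and suppose that $L\ge2$. Then $\ell:=|v(y_0)|^{-1}\le(1-|y_0|)/2$, and $|v|\le2/\ell$ in $B_\ell(y_0)$. By (i), $|\nabla v|\le c\ell^{-2}$ in $B_{\ell/2}(y_0)$. Hence $|v|\ge1/(2\ell)$ on a ball of radius comparable to $\ell$, and $\|v\|_*$ is bounded below by an absolute constant. For small $\eta$ this is impossible. So $|v|\le4$ in $B_{1/2}$. We conclude by applying (i) in that ball, since $\|v\|_{2,B_{1/2}}\le c\|v\|_*$.
\end{proof}

In the rest of this section $\cO$ is either $B_1$ or $B^1$, and $g\in C^\infty(S^2)$. When $\cO=B_1$ we assume that $\int_{S^2}g\cdot\omega=0$. For $\mathbb F\in L^2(\cO)$, the problem
\begin{equation}\label{stokes}
\Delta z=\nabla q+\Div\mathbb F,\quad\Div z=0\ \text{ in }\cO,\qquad z=g\ \text{ on }S^2
\end{equation}
has a unique weak solution $z\in X(\cO)$ \cite[Sections IV.1, V.2]{Gab}, and
\begin{equation}\label{Xest}
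\|z\|_X\le c\,(\|g\|_{W^{1/2,2}(S^2)}+\|\mathbb F\|_2).
\end{equation}

\begin{lemma}\label{le:stokes}
If also $\mathbb F\in L^{3/2,\infty}(\cO)$, then $\|z\|_*\le c\,([g]+\|\mathbb F\|_{L^{3/2,\infty}})$.
\end{lemma}

\begin{proof}
We argue by duality, using the problem
\begin{equation}\label{dual}
-\Delta\varphi+\nabla\pi=f,\quad\Div\varphi=0\ \text{ in }\cO,\qquad\varphi=h\ \text{ on }S^2 .
\end{equation}
If $\cO=B^1$, we require $\varphi$ and $\pi$ to vanish at infinity. If $\cO=B_1$, we take $h=0$ and $\pi$ of mean zero. For $1<t<\infty$ and $f$ vanishing outside $B_4$, the classical theory \cite[Sections IV.6, V.3, V.4]{Gab} provides a unique solution with
\begin{multline}\label{classical}
\|\varphi\|_{2,t,\cO\cap B_5}+\|\pi\|_{1,t,\cO\cap B_5}+\sup_{\cO\cap B^5}\big(|x||\varphi|+|x|^2|\nabla\varphi|+|x|^2|\pi|\big)\\
\le c_t\big(\|f\|_t+\|h\|_{W^{2-1/t,t}(S^2)}\big).
\end{multline}
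The supremum is absent when $\cO=B_1$.

Now let $f\in C_0^\infty(\cO)$ be arbitrary and $h=0$. We claim that
\begin{equation}\label{dualest}
\|\nabla\varphi\|_{L^{3,1}(\cO)}+\|\varphi\|_{2,3/2,\cO\cap B_2}+\|\pi\|_{1,3/2,\cO\cap B_2}\le c\|f\|_{L^{3/2,1}} .
\end{equation}
By a partition of unity, we may assume that $f$ is supported either in $B_4$ or in $B^3$.

In the first case, \eqref{classical} with $t=3/2$ bounds the last two terms on the left. It also shows that $f\mapsto\nabla\varphi$ is bounded from $L^t(\cO\cap B_4)$ to $L^{3t/(3-t)}(\cO)$ for every $t\in(1,3)$. Real interpolation then bounds the first term.

In the second case, let $(\varphi_0,\pi_0)$ be the Stokes volume potentials of $f$ in $\R^3$. Since $|\nabla\varphi_0|\le c|x|^{-2}*|f|$, we have $\|\nabla\varphi_0\|_{L^{3,1}}\le c\|f\|_{L^{3/2,1}}$. Moreover,
\[
\|\varphi_0\|_{C^2(\overline{B_2})}+\|\pi_0\|_{C^1(\overline{B_2})}\le c\int\frac{|f(y)|}{|y|}\,dy\le c\|f\|_{L^{3/2,1}} .
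\]
The difference $(\varphi-\varphi_0,\pi-\pi_0)$ solves \eqref{dual} with zero force and $h=-\varphi_0$. Estimating it by \eqref{classical} with $t=4$ completes the proof of \eqref{dualest}.

Finally, we multiply \eqref{dual} by $z$ and use $\varphi$ as a test function in \eqref{stokes}. With $n$ the outer normal to $\cO$, this gives
\[
\int_\cO z\cdot f=\int_\cO\mathbb F:\nabla\varphi-\int_{S^2}g\cdot(\partial_n\varphi-\pi n).
\]
There is no contribution from infinity, by \eqref{hardy} and because $|\nabla\varphi|+|\pi|=O(|x|^{-2})$. By \eqref{dualest} and the trace theorem, the right side is at most $c([g]+\|\mathbb F\|_{L^{3/2,\infty}})\|f\|_{L^{3/2,1}}$ in absolute value. The lemma follows, since $L^{3,\infty}$ is the dual of $L^{3/2,1}$.
\end{proof}

\begin{theorem}\label{th:exist}
There are absolute constants $\varepsilon_1,c_*>0$ with the following property. If $[g]\le\varepsilon_1$, then \eqref{hom} has a solution $(v,q)\in C^\infty(\overline\cO)$ such that
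\[
v\in X(\cO),\qquad v=g\ \text{ on }S^2,\qquad\|v\|_*\le c_*[g].
\]
If $\cO=B_1$, then $|v|+|\nabla v|+|\nabla q|\le c[g]$ in $B_{1/2}$. If $\cO=B^1$, then
\begin{equation}\label{vdecay}
|x|^{1+|\alpha|}|D^\alpha v(x)|+|x|^{2+|\alpha|}|D^\alpha q(x)|\le c(\alpha)[g]\qquad\text{for }|x|\ge2,\ |\alpha|\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $v_0=0$, and let $v_{n+1}$ solve \eqref{stokes} with $\mathbb F=v_n\otimes v_n$. By Lemma \ref{le:stokes}, \eqref{lor} and \eqref{Xest}, the sequence is well defined in $X\cap L^{3,\infty}$, and for an absolute $c_1$,
\begin{align*}
\|v_{n+1}\|_*&\le c_1\big([g]+\|v_n\|_*^2\big),\\
\|v_{n+1}-v_n\|_*&\le c_1\big(\|v_n\|_*+\|v_{n-1}\|_*\big)\|v_n-v_{n-1}\|_*,\\
\|v_{n+1}\|_X&\le c_1\big(\|g\|_{W^{1/2,2}}+\|v_n\|_*\|v_n\|_X\big).
\end{align*}
Suppose that $8c_1^2[g]\le1$. Then $\|v_n\|_*\le2c_1[g]$ for all $n$, the sequence converges in $L^{3,\infty}$, and it is bounded in $X$. Note that $\|g\|_{W^{1/2,2}}$ need not be small. The limit $v\in X$ is a weak solution with smooth boundary data, so it is smooth up to the boundary \cite[Sections IX.5, X.1]{Gab}.

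We take $c_*=2c_1$ and require also $c_*\varepsilon_1\le\eta$. The pointwise bounds on $v$, $\nabla q$ and their derivatives follow from Lemma \ref{le:int}(ii), applied in $B_{1/2}(x)$ or in $B_{|x|/2}(x)$. In the exterior case $|\nabla q|\le c[g]|x|^{-3}$, so $q$ has a limit at infinity. Subtracting it gives \eqref{vdecay}.
\end{proof}

\section{Nonexistence of flows tangent to concentric spheres}

A three-dimensional Euler flow with $v_r=0$ restricts to a two-dimensional Euler flow on each sphere, so we begin with the latter. For a tangent field $v$ on $S^2$, let $\mathbb A$ be its covariant derivative, regarded as a linear map of the tangent plane. Thus $\mathbb Av$ is the covariant derivative of $v$ along itself, and $\tr\mathbb A=\Div_Sv$. Let $\mathbb JY=\omega\times Y$ be the rotation of the tangent plane by a right angle.

\begin{lemma}\label{le:2D}
Let $v\in W^{1,2}(S^2)$ be a tangent field and let $q\in W^{1,1}(S^2)$. Assume that
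\[
\mathbb Av+\nabla_Sq=0,\qquad\Div_Sv=0 .
\]
Then, with an absolute constant $c$,
\begin{gather}
\|v\|_\infty^2+\|\nabla_Sq\|_2+\big\||v|^2\big\|_{1,2}\le c\|v\|_{1,2}^2,\label{bounded}\\
\int_{S^2}\nabla_Sq\cdot\nabla_S|v|^2=\frac12\int_{S^2}|v|^4 .\label{identity}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\|v\|_{1,2}=1$ and that $q$ has mean zero.

We first bound the pressure. Every trace-free $2\times2$ matrix satisfies $\mathbb A=\mathbb J\mathbb A^\top\mathbb J$. Put $z=\mathbb Jv$, and let $v_i,z_i$ denote Cartesian components. Since $z$ is tangent, $\mathbb A^\top z=\sum_iz_i\nabla_Sv_i$. Consequently,
\[
\nabla_Sq=-\sum_{i=1}^3z_i\,\mathbb J\nabla_Sv_i,\qquad\Delta_Sq=-\sum_{i=1}^3\nabla_Sz_i\cdot\mathbb J\nabla_Sv_i .
\]
Wente's inequality \cite{Wente,Top} states that, for $a,b\in W^{1,2}(S^2)$, the mean-zero solution of $\Delta_S\psi=\nabla_Sa\cdot\mathbb J\nabla_Sb$ satisfies $\|\psi\|_\infty\le c\|\nabla_Sa\|_2\|\nabla_Sb\|_2$. Hence $\|q\|_\infty\le c_0$, with $c_0$ absolute.

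We next bound the velocity. Since $v\in L^t$ for all finite $t$, the function $\Psi=q+\frac12|v|^2$ belongs to $W^{1,t}$ for all $t<2$. By the equation, $v\cdot\nabla_S\Psi=0$ almost everywhere. For $\lambda>0$ set
\[
\beta=\min\big\{1,(\Psi-c_0-\tfrac12\lambda^2)_+\big\},\qquad w=\beta v .
\]
Then $|v|>\lambda$ wherever $\beta>0$. The chain and product rules give $\Div_Sw=0$. As $S^2$ is simply connected, $w=\mathbb J\nabla_S\phi$ for some $\phi\in W^{1,2}$ of mean zero. The Sobolev inequality $\|\phi\|_2\le c\|\nabla_S\phi\|_1$ now yields
\[
\lambda\|w\|_1\le\int_{S^2}w\cdot v=\int_{S^2}\phi\,\Div_Sz\le c\|\phi\|_2\le c_1\|w\|_1 ,
\]
with $c_1$ absolute. For $\lambda=2c_1$ this forces $w=0$, and so $\beta=0$. Therefore $|v|^2\le4c_0+4c_1^2$ almost everywhere. The other bounds in \eqref{bounded} follow from $\nabla_Sq=-\mathbb Av$ and $\nabla_S|v|^2=2\mathbb A^\top v$.

To prove \eqref{identity}, consider first any smooth tangent field $v$ with $\Div_Sv=0$. The sphere has curvature one, so the Ricci identity gives
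\[
\Div_S(\mathbb Av)=\tr(\mathbb A^2)+|v|^2 .
\]
By the Cayley--Hamilton theorem, $\mathbb A^2=\frac12\tr(\mathbb A^2)\,\mathbb I$. Hence
\[
\mathbb Av\cdot\nabla_S|v|^2=2\,\mathbb A^2v\cdot v=|v|^2\tr(\mathbb A^2).
\]
These two relations give $\Div_S(|v|^2\mathbb Av)=2\,\mathbb Av\cdot\nabla_S|v|^2+|v|^4$, and therefore
\begin{equation}\label{kin}
\int_{S^2}\mathbb Av\cdot\nabla_S|v|^2=-\frac12\int_{S^2}|v|^4 .
\end{equation}
For the given $v$, let $v_n(\omega)=\int_{SO(3)}k_n(Q)\,Q^\top v(Q\omega)\,dQ$, where $k_n$ is a smooth approximate identity on $SO(3)$. These fields are smooth, tangent, solenoidal and uniformly bounded, and they converge to $v$ in $W^{1,2}$. Thus $\mathbb A_nv_n\to\mathbb Av$ and $\nabla_S|v_n|^2\to\nabla_S|v|^2$ in $L^2$. So \eqref{kin} holds for $v$, which proves \eqref{identity}.
\end{proof}

\begin{theorem}\label{th:euler}
Let $v\in X(B^R)$ satisfy $\Div v=0$, $v_r=0$, and
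\[
\int_{B^R}(v\cdot\nabla v)\cdot\varphi=0\qquad\text{for all solenoidal }\varphi\in C_0^\infty(B^R).
\]
Then $v\equiv0$.
\end{theorem}

\begin{proof}
By de Rham's theorem there is $q\in W^{1,3/2}_{\rm loc}(B^R)$ with $\nabla q=-v\cdot\nabla v$. Because $v_r=0$, we have $r\,v\cdot\nabla v=\mathbb Av-|v|^2\omega$ and $r\Div v=\Div_Sv$. The equations therefore become
\begin{equation}\label{split}
\mathbb Av+\nabla_Sq=0,\qquad\Div_Sv=0,\qquad r\,\partial_rq=|v|^2 .
\end{equation}
Let $e(r)=\|v(r,\cdot)\|_{1,2,S^2}^2$. By \eqref{hardy},
\[
\int_R^\infty e(r)\,dr\le c\int_{B^R}\big(|\nabla v|^2+|x|^{-2}|v|^2\big)<\infty .
\]
For almost every $r$, Lemma \ref{le:2D} applies to $v(r,\cdot)$ and $q(r,\cdot)$, and gives
\begin{equation}\label{slices}
\|\nabla_Sq(r,\cdot)\|_2+\big\||v|^2(r,\cdot)\big\|_{1,2}\le c\,e(r).
\end{equation}
By \eqref{slices} and the last equation in \eqref{split}, the map $r\mapsto\nabla_Sq(r,\cdot)$ has an absolutely continuous representative with values in $L^2(S^2)$. Its derivative is $r^{-1}\nabla_S|v|^2$. Hence $I(r)=\|\nabla_Sq(r,\cdot)\|_2^2$ is locally absolutely continuous, and by \eqref{identity},
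\[
I'(r)=\frac2r\int_{S^2}\nabla_Sq\cdot\nabla_S|v|^2=\frac1r\int_{S^2}|v|^4 .
\]
This is \eqref{mono}. So $I$ is nondecreasing, while \eqref{slices} shows that $I^{1/2}$ is integrable on $(R,\infty)$. It follows that $I\equiv0$, and then $v\equiv0$.
\end{proof}

We also need a viscous counterpart, which is elementary.

\begin{lemma}\label{le:visc}
Let $a\ge0$, and let $(v,q)$ be a smooth solution of
\[
\Delta v=\nabla q+a\,v\cdot\nabla v,\qquad\Div v=0,\qquad v_r=0\qquad\text{in }\R^3\setminus\{0\}.
\]
If $v\in X(B^r)$ and $\|\nabla v\|^2_{2,B^r}\le2/r$ for all $r\in(0,1]$, then $v\equiv0$.
\end{lemma}

\begin{proof}
On each sphere, $v$ is tangent and solenoidal, so it is orthogonal to gradients. Applied to $q+\frac a2|v|^2$, this gives $\int_{S^2}v\cdot\Delta v=0$. Applied to the coordinate functions, it shows that each $v_i$ has mean zero. Let $Y(r)=\|v(r,\cdot)\|_{2,S^2}^2$. The first positive eigenvalue of $-\Delta_S$ is $2$, and so
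\[
Y''+\frac2rY'=2\int_{S^2}|\nabla v|^2\ge\frac4{r^2}Y .
\]
By \eqref{hardy}, $Y=O(r^{-2})$ as $r\to0$, and $Y\to0$ as $r\to\infty$. Fix $\delta>0$. If $Z=Y-\delta r^{-5/2}$ were positive somewhere, it would have a positive interior maximum. At that point,
\[
0\ge Z''+\frac2rZ'\ge r^{-2}\Big(4Y-\frac{15}4\delta r^{-5/2}\Big)>0,
\]
which is absurd. Letting $\delta\to0$ gives $Y\equiv0$.
\end{proof}

\section{On the decay of Leray solutions at large distances}

Only the behavior of the solution outside a ball will matter.

\begin{definition}
For $R_0>0$, $\cL(R_0)$ is the class of smooth solutions $(u,p)$ of \eqref{hom} in $B^{R_0}$ such that $u\in X(B^{R_0})$ and $|u|+|\nabla u|+|p|\to0$ uniformly as $|x|\to\infty$.
\end{definition}

Suppose that $B_{R_0}$ contains $\R^3\setminus\Omega$ and the support of $F$. Then every Leray solution of \eqref{NS} belongs to $\cL(R_0)$, after a constant is added to $p$ \cite[Theorems IX.5.1, X.5.1]{Gab}.

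For $(u,p)\in\cL(R_0)$, define the energy current $\cJ_u=(p+\frac12|u|^2)u-\frac12\nabla|u|^2$, and set
\begin{gather*}
\cE(r)=\int_{\partial B_r}\cJ_u\cdot\omega\,dS,\qquad\cD(r)=\|\nabla u\|_{2,B^r}^2,\qquad\cN(r)=r\,\cD(r),\\
\mu_s(r)=\int_{r/2}^r\|u_r(\rho,\cdot)\|_{s,S^2}\,d\rho .
\end{gather*}
When $u$ is replaced by $u^R$, the quantities $\cN(r)$, $\mu_s(r)$ and $\cE(r)$ become $\cN(Rr)$, $\mu_s(Rr)$ and $R\,\cE(Rr)$. Since $\Div\cJ_u=-|\nabla u|^2$, there is a constant $\cE_\infty$ such that
\begin{equation}\label{Einf}
\cE(r)=\cD(r)+\cE_\infty\qquad\text{for all }r>R_0 .
\end{equation}
This constant is the rate at which energy escapes to infinity.

Under the hypotheses of \cite[Theorem 4.1]{Ga25}, the generalized energy inequality implies \cite[Lemma 4.1]{Ga25} that, for all large $r$,
\begin{equation}\label{EI}
2\|\mathbb D(u)\|_{2,B^r}^2\le\int_{\partial B_r}\Big[\big(p+\tfrac12|u|^2\big)u_r-2\,u\cdot\mathbb D(u)\omega\Big]dS ,
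\end{equation}
where $\mathbb D(u)$ is the symmetric gradient. We refer to \eqref{EI} as the \emph{energy inequality}.

If $R_0<1/4$, we put
\begin{equation}\label{GH}
G=\|\nabla u\|_{2,B^{1/4}},\qquad H=\||x|^{-3/2}u\|_{2,B^{1/4}} .
\end{equation}
Then $H\le cG$ by \eqref{hardy}. We prove in the Appendix that, for $1<m<\infty$,
\begin{equation}\label{press}
\int_{1/2}^1\big\|(|p|+|u|^2)(r,\cdot)\big\|_{m,S^2}\,dr\le c(m)\big(H+H^{1/m}G^{2-1/m}\big).
\end{equation}
For arbitrary $R_0$, we may apply \eqref{press} to $u^R$ with $R>4R_0$. In that case $G^2=R\,\cD(R/4)$, and we obtain
\begin{equation}\label{press0}
\int_{R/2}^R\big\|(|p|+|u|^2)(r,\cdot)\big\|_{m,S^2}\,dr\le\frac cR(G+G^2)\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

\begin{lemma}\label{le:flux}
Let $(u,p)\in\cL(R_0)$, $1<s<\infty$ and $m=s/(s-1)$.
\begin{itemize}
\item[\rm(i)] The energy inequality implies $\cE_\infty\ge0$.
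\item[\rm(ii)] If $R_0<1/4$, there is $r\in(1/2,1)$ such that
\[
|\cE(r)|\le c(s)\Big[HG+\mu_s(1)\big(H+H^{1/m}G^{2-1/m}\big)\Big].
\]
\item[\rm(iii)] If $\liminf_{R\to\infty}\mu_s(R)<\infty$, then $\cE_\infty=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The right side of \eqref{EI} equals $\cE(r)-\int_{\partial B_r}(u\cdot\nabla u)\cdot\omega$. The last integral tends to zero along a sequence of radii, because
\[
\frac1R\int_{B_{R,2R}}|u||\nabla u|\le c\|u\|_{6,B^R}\|\nabla u\|_{2,B^R}\to0 .
\]
This proves (i). For $r\in(1/2,1)$, H\"older's inequality gives
\[
|\cE(r)|\le\big\|(|u||\nabla u|)(r,\cdot)\big\|_{1,S^2}+\|u_r(r,\cdot)\|_{s,S^2}\,\big\|(|p|+|u|^2)(r,\cdot)\big\|_{m,S^2}.
\]
By Chebyshev's inequality, there is an $r$ at which each of these three norms is at most four times its mean over $(1/2,1)$. Part (ii) then follows from \eqref{press}.

Finally, we apply (ii) to $u^R$. This gives $r\in(R/2,R)$ with
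\[
|\cE(r)|\le c\,(1+\mu_s(R))\big(\cD(R/4)+R^{-1/2}\cD(R/4)^{1/2}\big).
\]
The right side tends to zero along any sequence $R\to\infty$ on which $\mu_s$ is bounded. This proves (iii).
\end{proof}

We can now state the first criterion. Let $g_R(\omega)=R\,u(R\omega)$, and note that $\|g_R\|_{2,S^2}^2=\int_{\partial B_R}|u|^2dS$.

\begin{theorem}\label{th:sphere}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $(u,p)\in\cL(R_0)$ satisfy one of these conditions:
\begin{itemize}
\item[\rm(a)] the energy inequality holds, or merely $\cE_\infty\ge0$, and $[g_R]\le\varepsilon_0$ for one $R>R_0$;
\item[\rm(b)] $[g_{R_k}]\le\varepsilon_0$ for a sequence $R_k\to\infty$.
\end{itemize}
Then \eqref{decay} holds. More precisely, for each $R>R_0$ with $[g_R]\le\varepsilon_0$,
\begin{equation}\label{quant1}
|x|^{1+|\alpha|}|D^\alpha u(x)|+|x|^{2+|\alpha|}|D^\alpha p(x)|\le c(\alpha)[g_R]\qquad\text{for }|x|\ge2R,\ |\alpha|\ge0 .
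\end{equation}
The same statements hold with $R\|u(R,\cdot)\|_{s,S^2}$ in place of $[g_R]$, for any $s\ge2$, with constants independent of $s$.
\end{theorem}

\begin{proof}
The last assertion follows from the others and \eqref{emb}. We choose $\varepsilon_0$ so that $2\varepsilon_0\le\varepsilon_1$ and $4\gamma c_*\varepsilon_0\le1$.

Both cases use one identity. Let $(v,q)$ be another smooth solution of \eqref{hom}. Let $\sigma=\kappa x/|x|^3$ with $\kappa\in\R$, and put $w=u-v-\sigma$. Since $\sigma$ is harmonic and solenoidal,
\[
\Delta w=\nabla(p-q)+u\cdot\nabla w+u\cdot\nabla\sigma+(w+\sigma)\cdot\nabla v,\qquad\Div w=0 .
\]
Taking the scalar product with $w$, we find
\begin{equation}\label{rel}
|\nabla w|^2+\Div\cJ=(w\cdot\nabla w)\cdot v+(\sigma\cdot\nabla w)\cdot v+(u\cdot\nabla w)\cdot\sigma ,
\end{equation}
where
\[
\cJ=-\tfrac12\nabla|w|^2+(p-q)w+\big(\tfrac12|w|^2+\sigma\cdot w\big)u+(v\cdot w)(w+\sigma).
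\]
The field $\cJ$ vanishes wherever $w$ does.

\emph{Case} (a). By Lemma \ref{le:flux}(i) we have $\cE_\infty\ge0$, and by scaling we may take $R=1$. Let $(v,q)$ be the solution in $B^1$ given by Theorem \ref{th:exist} with $g=g_1$, and let $\kappa=0$. Then $w\in X(B^1)$ and $w=0$ on $S^2$. By \eqref{vdecay}, for $|x|\ge2$,
\[
|\cJ-\cJ_u|\le c|x|^{-1}\big(|\nabla u|+|p|+|u|^2\big)+c|x|^{-3}.
\]
From \eqref{press0} and $\nabla u\in L^2$ we deduce that $\rho^{-1}\int_{B_{\rho/2,\rho}}|\cJ-\cJ_u|\to0$ as $\rho\to\infty$. So there are $\rho_j\to\infty$ for which the flux of $\cJ$ through $\partial B_{\rho_j}$ tends to $\cE_\infty$. We integrate \eqref{rel} over $B_{1,\rho_j}$, use \eqref{lor}, and let $j\to\infty$. This gives
\[
\|\nabla w\|_{2,B^1}^2+\cE_\infty\le\gamma\|v\|_*\|\nabla w\|_{2,B^1}^2\le\tfrac12\|\nabla w\|^2_{2,B^1}.
\]
Hence $u=v$. Also $p=q$, since both vanish at infinity. Now \eqref{quant1} is \eqref{vdecay}.

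\emph{Case} (b). It suffices to show that $\cE_\infty\ge0$. Choose $\kappa$ so that $4\pi\kappa=\int_{\partial B_r}u_r\,dS$; this flux does not depend on $r$. The datum $g_{R_k}-\kappa\omega/R_k$ has zero flux, and its norm $[\,\cdot\,]$ is at most $2\varepsilon_0$ for large $k$. We apply Theorem \ref{th:exist} in $B_1$ and scale back. We obtain solutions $(v_k,q_k)$ of \eqref{hom} in $B_{R_k}$ with
\[
v_k=u-\sigma\ \text{ on }\partial B_{R_k},\qquad\gamma\|v_k\|_*\le\tfrac12,\qquad q_k(0)=0 ,
\]
and $R_k|v_k|+R_k^2|\nabla v_k|+R_k^3|\nabla q_k|\le c$ in $B_{R_k/2}$. In particular, $v_k$, $\nabla v_k$ and $q_k$ tend to zero locally uniformly.

Let $w_k=u-v_k-\sigma$, and let $\cJ_k$ be the corresponding current. Extend $v_k$ and $w_k$ by zero outside $B_{R_k}$. Fix $r>R_0$ and integrate \eqref{rel} over $B_{r,R_k}$. Applying \eqref{lor} to $w_k$ and to $\sigma$, we get
\[
\|\nabla w_k\|_{2,B^r}^2-\int_{\partial B_r}\cJ_k\cdot\omega\le\tfrac12\|\nabla w_k\|_{2,B^r}^2+\delta(r)\|\nabla w_k\|_{2,B^r},
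\]
where $\delta(r)=\|\nabla\sigma\|_{2,B^r}+\|\sigma\|_{3,B^r}\|u\|_{6,B^r}$. Consequently,
\[
\int_{\partial B_r}\cJ_k\cdot\omega\ge-\tfrac12\delta(r)^2 .
\]
As $k\to\infty$, $\cJ_k$ converges uniformly on $\partial B_r$ to
\[
-\tfrac12\nabla|u-\sigma|^2+p(u-\sigma)+\tfrac12\big(|u|^2-|\sigma|^2\big)u .
\]
This field differs from $\cJ_u$ by $o(|x|^{-2})$, because $u$, $\nabla u$ and $p$ tend to zero. Thus $\cE(r)\ge-\frac12\delta(r)^2-o(1)$ as $r\to\infty$. Since $\delta(r)\to0$, we conclude that $\cE_\infty\ge0$.
\end{proof}

We turn to the criterion without smallness. The results of Section 3 enter through the next lemma.

\begin{lemma}\label{le:iter}
Let $1<s<\infty$ and $M>0$. There is $\Lambda=\Lambda(s,M)>4$ with the following property. If $(u,p)\in\cL(R_0)$ with $R_0<1/\Lambda$, and
\[
\mu:=\sup_{r\ge2/\Lambda}\mu_s(r)\le M,
\]
then
\begin{equation}\label{iter}
\cN(1)\le\frac12\max_{1/\Lambda\le r\le1}\cN(r)+\Lambda\mu^2 .
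\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then, for each integer $k\ge5$, some solution $u_k$ satisfies the hypotheses with $\Lambda=k$ and violates \eqref{iter}. Put $a_k=\|\nabla u_k\|_{2,B^1}>0$ and $v_k=u_k/a_k$. The failure of \eqref{iter} gives
\begin{align}
\|\nabla v_k\|_{2,B^r}^2&\le2/r&&\text{for }1/k\le r\le1,\label{k1}\\
\int_{r/2}^r\|(v_k)_r(\rho,\cdot)\|_{s,S^2}\,d\rho&\le k^{-1/2}&&\text{for }r\ge2/k .\label{k2}
\end{align}
Along a subsequence, $a_k\to a\in[0,\infty]$, and $v_k\to v$ weakly in $X(B^r)$ for every $r>0$ and strongly in $L^2_{\rm loc}(\R^3\setminus\{0\})$. The limit satisfies \eqref{k1} for all $r\in(0,1]$. By \eqref{k2}, $v_r=0$.

We claim that $v\not\equiv0$. By Lemma \ref{le:flux}(iii), each $u_k$ has $\cE_\infty=0$. So, by \eqref{Einf}, its energy flux $\cE(r)$ is at least $a_k^2$ for every $r\in(1/2,1)$. Let $h_k=\||x|^{-3/2}v_k\|_{2,B^{1/4}}$. For the solution $u_k$ we have
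\[
H=a_kh_k,\qquad G\le\sqrt8\,a_k,\qquad\mu_s(1)\le\min\{a_k,M\}.
\]
Inserting these in Lemma \ref{le:flux}(ii) and dividing by $a_k^2$, we obtain
\[
1\le c\,\big(h_k+Mh_k^{1/m}\big).
\]
Thus $h_k$ is bounded away from zero. On the other hand, \eqref{hardy} gives $\int_{B^L}|x|^{-3}|v_k|^2\le c/L$ for $L\ge1$, uniformly in $k$. Hence $h_k\to\||x|^{-3/2}v\|_{2,B^{1/4}}$, and the claim follows.

For every solenoidal $\varphi\in C_0^\infty(\R^3\setminus\{0\})$ and all large $k$,
\begin{equation}\label{weak}
\int\nabla v_k:\nabla\varphi+a_k\int(v_k\cdot\nabla v_k)\cdot\varphi=0 .
\end{equation}
Both integrals converge to the corresponding integrals for $v$. If $a=\infty$, we divide \eqref{weak} by $a_k$ and find that $v$ satisfies the hypotheses of Theorem \ref{th:euler} in every $B^r$. If $a<\infty$, then $v$ is a weak solution of class $W^{1,2}_{\rm loc}$ of the system in Lemma \ref{le:visc}. It is smooth by interior regularity, so that lemma applies. In both cases $v\equiv0$, a contradiction.
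\end{proof}

Our principal result follows.

\begin{theorem}\label{th:radial}
Let $(u,p)\in\cL(R_0)$; in particular, $(u,p)$ may be any Leray solution of \eqref{NS} with $F$ of bounded support. Let $1<s\le\infty$. Then \eqref{decay} holds if and only if
\[
M_s=\limsup_{R\to\infty}\int_{R/2}^R\|u_r(r,\cdot)\|_{s,S^2}\,dr<\infty .
\]
Moreover, if $M_s\le M<\infty$, then for all $|\alpha|\ge0$,
\begin{equation}\label{quant2}
\limsup_{|x|\to\infty}\Big(|x|^{1+|\alpha|}|D^\alpha u(x)|+|x|^{2+|\alpha|}|D^\alpha p(x)|\Big)\le c(s,M,\alpha)\,M_s .
\end{equation}
The constant does not depend on the domain, the data or the solution.
\end{theorem}

\begin{proof}
Clearly \eqref{decay} implies $M_s<\infty$, so it remains to prove \eqref{quant2}. By H\"older's inequality we may assume that $s<\infty$. Let $\Lambda=\Lambda(s,M+1)$. Take $\mu\in(M_s,M+1)$, and choose $R_1>R_0$ so that $\mu_s(r)\le\mu$ for $r\ge2R_1$. Lemma \ref{le:iter}, applied to $u^R$, gives
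\begin{equation}\label{iterR}
\cN(R)\le\frac12\max_{R/\Lambda\le r\le R}\cN(r)+\Lambda\mu^2\qquad\text{for }R\ge\Lambda R_1 .
\end{equation}
Let $S(T)=\max_{[R_1,T]}\cN$, which is finite for each $T$. By \eqref{iterR},
\[
S(T)\le\max\big\{S(\Lambda R_1),\ \tfrac12S(T)+\Lambda\mu^2\big\}.
\]
Hence $S(T)\le\max\{S(\Lambda R_1),2\Lambda\mu^2\}$ for all $T$, and $\cN$ is bounded. We may now take the upper limit in \eqref{iterR}, and then let $\mu\downarrow M_s$. The result is
\begin{equation}\label{Nbound}
\limsup_{R\to\infty}\cN(R)\le2\Lambda M_s^2 .
\end{equation}
For $\rho=|x|/2$, H\"older's inequality and \eqref{hardy} give
\[
\rho^{-1/2}\|u\|_{2,B_\rho(x)}\le c\,\rho^{1/2}\|u\|_{6,B_\rho(x)}\le c\,\cN(\rho)^{1/2}.
\]
By \eqref{Nbound}, Lemma \ref{le:int}(i) applies in $B_\rho(x)$ for large $|x|$, with $K=K(s,M)$. It yields \eqref{quant2} for $u$, $\nabla p$ and all their derivatives. The bound on $p$ follows by integrating $\nabla p$ along rays from infinity.
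\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{th:radial} holds if $x\cdot u$ is bounded. It also holds if $u_r\in L^{3,\infty}$ near infinity, since $\mu_2(R)\le c\|u_r\|_{*,B^{R/2}}$. If $x\cdot u\to0$, or if $u_r\in L^3$ near infinity, then $M_2=0$, and \eqref{quant2} gives $u=o(|x|^{-1})$.
\end{remark}

\begin{remark}\label{rem:sharp}
The range $s>1$ in \eqref{quant2} is optimal. The Landau solutions (see \cite{KS}) are homogeneous of degree $-1$ and belong to $\cL(R_0)$ for every $R_0$. In terms of the polar angle $\theta$ and a parameter $A>1$, their radial component is
\[
u_r=\frac2r\left(\frac{A^2-1}{(A-\cos\theta)^2}-1\right).
\]
The function $ru_r$ has mean zero on $S^2$ and is bounded below by $-2$. Hence $M_1\le16\pi\log2$ for all $A$. On the half-axis $\theta=0$, however, $ru_r=4/(A-1)$, which is unbounded as $A\downarrow1$. So \eqref{quant2} is false for $s=1$. We do not know whether $M_1<\infty$ still implies the qualitative statement \eqref{decay}. In view of \eqref{quant1}, these solutions also violate the smallness condition of Theorem \ref{th:sphere} on every sphere when $A$ is close to $1$.
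\end{remark}

\begin{remark}
Let $\Omega=\R^3$ and $F=0$. Letting $r\to0$ in \eqref{Einf} gives $\cE_\infty=-\|\nabla u\|_2^2$. Therefore $u\equiv0$ under condition (b) of Theorem \ref{th:sphere}. By Lemma \ref{le:flux}(iii), the same is true if $\liminf_{R\to\infty}\mu_s(R)<\infty$ for some $s>1$, which contains the result of \cite{VH}. Note also that every entire solution satisfies \eqref{L2} on small spheres. Removing the energy inequality from condition (a) would thus solve the Liouville problem.
\end{remark}

\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix}

\begin{lemmaA}
Let $(u,p)\in\cL(R_0)$ with $R_0<1/4$, and let $G,H$ be as in \eqref{GH}. Then \eqref{press} holds for every $m\in(1,\infty)$.
\end{lemmaA}

\begin{proof}
Put $\Theta=H^{1/m}G^{2-1/m}$. Since $H\le cG$, we have $H^2\le c\Theta$. Choose $\chi\in C_0^\infty(B_{1/4,2})$ equal to $1$ on $B_{1/3,3/2}$, and let $z=\chi u$. Then $\|z\|_2\le cH$ and $\|z\|_{1,2}\le cG$.

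On $S^2$ we have the Gagliardo--Nirenberg inequality $\|\phi\|_{2m}\le c\|\phi\|_2^{1/m}\|\phi\|_{1,2}^{1-1/m}$. With H\"older's inequality in $r$, it gives
\begin{equation}\label{A1}
\Big(\int_{1/4}^2\|z(r,\cdot)\|_{2m,S^2}^2\,dr\Big)^{1/2}\le cH^{1/m}G^{1-1/m}.
\end{equation}
The square of the right side is at most $c\Theta$. This bounds the contribution of $|u|^2$ to \eqref{press}.

Next, let $f=\Div(z\otimes z)$ and $b=2m/(m+1)\in(1,2)$. Since $1/b=1/2+1/(2m)$, H\"older's inequality and \eqref{A1} yield
\begin{equation}\label{A2}
\int_{1/4}^2\|f(r,\cdot)\|_{b,S^2}\,dr\le c\Theta .
\end{equation}
Define $p_1=(4\pi|x|)^{-1}*\Div f$, so that $-\Delta p_1=\Div f$ and $|p_1|\le c|x|^{-2}*|f|$. We have
\[
|r\omega-\rho\omega'|^2=(r-\rho)^2+r\rho|\omega-\omega'|^2 .
\]
Hence, for $r,\rho\in[1/4,2]$, the $L^b(S^2)$-norm of $|r\omega-\rho\omega'|^{-2}$ in either angular variable is at most $c|r-\rho|^{2/b-2}$. Since $2/b=1+1/m$, Minkowski's inequality and Young's inequality for integral operators give
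\[
\|p_1(r,\cdot)\|_{m,S^2}\le c\int_{1/4}^2|r-\rho|^{1/m-1}\|f(\rho,\cdot)\|_{b,S^2}\,d\rho .
\]
The kernel is integrable in $r$, so \eqref{A2} implies
\begin{equation}\label{A3}
\int_{1/4}^2\|p_1(r,\cdot)\|_{m,S^2}\,dr\le c\Theta .
\end{equation}

The function $p_2=p-p_1$ is harmonic in $B_{1/3,3/2}$, and there
\[
\nabla p_2=\Delta u-\Div(u\otimes u)-\nabla p_1 .
\]
We convolve this identity with a fixed radial mollifier supported in $B_{1/8}$. On $B_{1/2,1}$ the left side is unchanged, by the mean value property. On the right we move the derivatives onto the mollifier and use \eqref{A3}. We obtain
\begin{equation}\label{A4}
\|\nabla p_2\|_{\infty,B_{1/2,1}}\le c\,(H+H^2+\Theta)\le c\,(H+\Theta).
\end{equation}
By \eqref{A3} and \eqref{A4},
\begin{equation}\label{A5}
\int_{1/2}^1\|p(r,\cdot)-\overline p(r)\|_{m,S^2}\,dr\le c\,(H+\Theta).
\end{equation}

It remains to estimate the mean $\overline p$. The field $\Delta u=-\operatorname{curl}\operatorname{curl}u$ has zero flux through every sphere. Also,
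\[
\omega\cdot(u\cdot\nabla u)=\Div(u_ru)-r^{-1}(|u|^2-u_r^2).
\]
Averaging the radial component of the momentum equation over $S^2$ therefore gives
\[
\frac d{dr}\Big(\overline p+\overline{u_r^2}\Big)=\frac1r\Big(\overline{|u|^2}-3\,\overline{u_r^2}\Big).
\]
Since $p$ and $u$ vanish at infinity, we deduce that
\[
|\overline p(r)|\le\overline{|u|^2}(r)+2\int_r^\infty\overline{|u|^2}(\rho)\,\frac{d\rho}\rho .
\]
Hence $\int_{1/2}^1|\overline p|\,dr\le cH^2\le c\Theta$. Together with \eqref{A1} and \eqref{A5}, this proves \eqref{press}.
\end{proof}

\end{document}
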